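# A SHORT PROOF OF THE TAIL EXPANSIONS FOR INFINITE WEIGHTED CONVOLUTIONS OF LIGHT SUBEXPONENTIAL DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick obtained three expansions for the tail of an infinite weighted sum of light subexponential random variables, according to the size of the hazard rate. We derive all three from one formula, proved by removing the largest summand and applying Taylor's formula once. The argument needs only absolute summability of the weights, sharpens the remainder in their first theorem, and dispenses with a hypothesis of their second.

**Keywords:** asymptotic expansion, hazard rate, single big jump, subexponential distributions, weighted sums.

**1. Introduction.** A sum of independent subexponential random variables is large mainly when one of its terms is large. In this paper we use a quantitative form of this principle to obtain tail expansions of any order.

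Let $X_i$, $i\in\mathbb Z$, be independent with common distribution function $F$, and let $G$ be the distribution function of $\sum_i c_iX_i$. We study $\overline G=1-G$ when $F$ is subexponential and $\overline F$ decays faster than any power. The log-normal distribution and the Weibull distributions with shape parameter less than $1$ are typical.

The first order behavior is due to Davis and Resnick (1988, Proposition 1.3). They consider nonnegative subexponential variables in the Gumbel domain of attraction, and nonnegative weights such that

$$\sum_{i\in\mathbb Z}|c_i|^\delta<\infty\quad\text{for some }\delta\in(0,1).\tag{1.1}$$

If the largest weight is $1$ and occurs $\nu$ times, they find $\overline G\sim\nu\overline F$.

Under (1.1), Barbe and McCormick (2005) obtained expansions of arbitrary order, allowing both signs; we refer to their results by the numbering of the preprint. Their proof writes finite convolutions in terms of integral operators, and inductively replaces these by differential operators. It relies on eleven lemmas and on the theorem of Davis and Resnick. Further steps handle infinite sums and signed weights, and the heaviest tails need a separate argument. For compound sums, see Barbe, McCormick and Zhang (2007), who use the same method, and Albrecher, Hipp and Kortschak (2010).

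The proof below treats the whole series at once. We show that, on the event that the series exceeds $t$, what remains after deleting one summand is small with overwhelming probability. We then expand the tail of that summand around $t$. Beyond elementary probability, we use only the uniform convergence theorem and Karamata's theorem for regularly varying functions.

The ingredients have precedents. Conditioning on all the summands but the largest underlies the simulation methods of Asmussen and Binswanger (1997) and Asmussen and Kroese (2006), and the error analysis of Asmussen and Kortschak (2012). Hernández et al. (2012) expand quantiles of a sum around those of its maximum. The condition $\limsup x\Lambda'(x)/\Lambda(x)<1$ on $\Lambda=-\log\overline F$, with the resulting bound on the increments of $\Lambda$, is a familiar tool in large deviations; see Baltrūnas, Daley and Klüppelberg (2004). Our domination argument is in the spirit of Pitman (1980), who deals with two summands. What we add is that this bound, applied to all the summands simultaneously, gives an integrable infinite product which controls the remainder at every order.

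Section 2 states the results, section 3 gives two examples, and section 4 contains the proofs.

**2. Main results.** We first set out the assumptions and the notation, and then state the expansions. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$ at infinity.

**2.1. Hazard rate and smoothness.** We assume that $F$ ultimately has a hazard rate $h$, so that $\overline F(t)=\overline F(t_0)\exp\bigl(-\int_{t_0}^t h\bigr)$ for $t\ge t_0$. As Barbe and McCormick do throughout their proofs, we suppose that

$$h\text{ is regularly varying},\qquad th(t)\to\infty,\qquad h(t)\to0.\tag{2.1.1}$$

The index $\rho$ of $h$ is then at least $-1$. For any $N$ we have $h(u)\ge N/u$ ultimately, and therefore, for $x$ large enough,

$$\overline F(y)\le (x/y)^N\,\overline F(x),\qquad y\ge x.\tag{2.1.2}$$

We use two facts on a function $f$ which is regularly varying of index $\beta$ (Bingham, Goldie and Teugels, 1989, Theorems 1.5.2 and 1.5.11).

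*Uniform convergence.* If $\beta<0$, then $f(ut)/f(t)\to u^\beta$ uniformly in $u\ge1/2$.

*Karamata's theorem.* If $\beta\ge-1$ and $t_0$ is large enough, then $tf(t)/\int_{t_0}^tf\to\beta+1$. If $\beta<-1$, then $tf(t)/\int_t^\infty f\to-\beta-1$.

**Definition.** *The hazard rate is regular of order $0$ if (2.1.1) holds with $\rho<0$. It is regular of order $m\ge1$ if, in addition, it ultimately has $m$ continuous derivatives and $h^{(j)}=O(h^{j+1})$ for $1\le j\le m$.*

Barbe and McCormick assume instead that $h$ is smoothly varying of negative index $\rho$ and order $m$. This means that $h^{(m)}$ is ultimately continuous and, up to sign, regularly varying of index $\rho-m$. Their assumption implies ours. Indeed, by Karamata's theorem, integrating $h^{(m)}$ from infinity $m$ times gives a function $g$, regularly varying of index $\rho$ up to sign, with $g^{(j)}=O(|g|/t^j)$ for $j\le m$. The difference $h-g$ is ultimately a polynomial and tends to $0$, so it vanishes. Hence $h^{(j)}=O(h/t^j)=O(h^{j+1})$.

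**Convention.** *We say that the standard conditions hold if $\sum_i|c_i|$ is finite and we are in one of the following cases.*

*One-sided case: $F$ vanishes near $-\infty$.*

*Balanced case: $\overline F(t)/F(-t)$ has a positive finite limit, and the hazard rate $h_-$ of $-X_0$ has the regularity assumed of $h$.*

These are the standard conditions of Barbe and McCormick, with (1.1) weakened to absolute summability.

**2.2. Laplace characters.** Set

$$Y_i=c_iX_i,\qquad S=\sum_jY_j,\qquad S_i=S-Y_i,\qquad T=\sum_j|Y_j|,\qquad T_i=T-|Y_i|.$$

By (2.1.2) and the standard conditions, $X_0$ has moments of all orders. So does $T$, by Minkowski's inequality. In particular the series converge absolutely almost surely.

Let $F_i$ and $G_i$ be the distribution functions of $Y_i$ and $S_i$. In Barbe and McCormick (2005) they are written $\mathsf M_{c_i}F$ and $G\natural\mathsf M_{c_i}F$. Those authors call the following operator the Laplace character of order $m$ of $G_i$:

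$$\mathsf L_{G_i,m}f=\sum_{0\le j\le m}\frac{(-1)^j}{j!}\,E(S_i^j)\,f^{(j)}.$$

Thus $\mathsf L_{G_i,m}f(t)$ is the expected Taylor polynomial of $f(t-S_i)$. We need no other property of these operators.

**2.3. Asymptotic expansions.** Put $a_i=\max(c_i,0)$ in the one-sided case and $a_i=|c_i|$ in the balanced case. If $a_i>0$, then $\overline F_i\asymp\overline F(\cdot/a_i)$. If $a_i=0$, then $Y_i$ is at most a fixed multiple of $|c_i|$. By (2.1.2), Barbe and McCormick's ordering of the weights by tail dominance is therefore the usual ordering of the $a_i$'s.

If all the $a_i$'s vanish, then $\overline G$ and all the $\overline F_i$ vanish on a common half-line, and there is nothing to prove. Otherwise, *we assume from now on that $\max_ia_i=1$*. This only rescales $t$, which does not affect the order of magnitude of $h(t)$.

**Theorem 2.3.1.** *If the standard conditions hold and $h$ is regular of order $m\ge0$, then*

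$$\overline G=\sum_{i\in\mathbb Z}\mathsf L_{G_i,m}\overline F_i+O(h^{m+1}\overline F).$$

The three theorems of Barbe and McCormick follow by discarding negligible terms. The first covers Weibull type tails.

**Corollary 2.3.2.** *Under the assumptions of Theorem 2.3.1, if $th(t)/\log t\to\infty$, then*

$$\overline G=\sum_{i:\,a_i=1}\mathsf L_{G_i,m}\overline F_i+O(h^{m+1}\overline F).$$

This contains their Theorem 2.3.1, where the remainder is $o(h^m\overline F)$. The next result concerns the heaviest tails.

**Corollary 2.3.3.** *If the standard conditions and (2.1.1) hold, and $th(t)/\log t\to0$, then for every $a\in(0,1]$,*

$$\overline G=\sum_{i:\,a_i\ge a}\overline F_i+o\bigl(\overline F(\cdot/a)\bigr).$$

Taking for $a$ the $m$-th largest distinct value of the $a_i$'s gives their Theorem 2.3.2, without its hypothesis $\limsup th(t)^2/h(1/h(t))<\infty$. That this value is positive is implicit in their statement, and Example 2 shows it to be necessary. The last result includes the log-normal distribution and contains their Theorem 2.3.3.

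**Corollary 2.3.4.** *Under the assumptions of Theorem 2.3.1, if $th(t)/\log t\to\lambda\in(0,\infty)$, then for every integer $k$ with $0\le k\le m$,*

$$\overline G=\sum_{i:\,a_i\ge e^{-k/\lambda}}\mathsf L_{G_i,\,k+\lfloor\lambda\log a_i\rfloor}\overline F_i+o(h^k\overline F).$$

**3. Examples.** In both examples, the weights which are not specified are $0$.

*Example 1.* Let $\overline F(t)=e^{-t^\alpha}$ on $[0,\infty)$, with $0<\alpha<1$. Take $c_1=1$ and $c_i=1/(i\log^2i)$ for $i\ge3$, and put $\gamma=\sum_{i\ge3}c_i$. Although (1.1) fails, Corollary 2.3.2 applies, and with $m=1$ it gives

$$\overline G(t)=e^{-t^\alpha}\bigl(1+\gamma\,\Gamma(1/\alpha)\,t^{\alpha-1}+O(t^{2\alpha-2})\bigr).$$

*Example 2.* Let $\overline F(t)=\exp(-\log^{3/2}t)$ on $[1,\infty)$, and $c_1=c_2=1$. Corollary 2.3.3 produces only the term $2\overline F$. Theorem 2.3.1 provides the next one:

$$\overline G(t)-2\overline F(t)\sim3\,E(X_0)\,t^{-1}(\log t)^{1/2}\,\overline F(t).$$

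In particular, the remainder in Corollary 2.3.3 need not vanish once all the nonzero weights have been used.

**4. Proofs.** The assumptions of Theorem 2.3.1 are in force. The letter $C$ denotes a constant which may change from line to line, but does not depend on the summand considered or on the variables $t$, $x$, $z$ and $r$. When $m=0$, derivatives are those of absolutely continuous functions.

**4.1. Two lemmas.** The first lemma bounds the derivatives of the $\overline F_i$ in a way which is summable in $i$.

**Lemma 4.1.1.** *Let $a\in(0,1]$. There are $b$ and $C$ such that, whenever $a_i\le a$, $0\le j\le m+1$ and $x\ge b$,*

$$|\overline F_i^{(j)}(x)|\le Ca_i\,h(x)^j\,\overline F(x/a).$$

**Proof.** Leibniz's rule applied to $\overline F'=-h\overline F$ shows by induction that $\overline F^{(j)}=O(h^j\overline F)$ for $j\le m+1$. In the balanced case the derivatives of $F(-\,\cdot)$ obey the same bound. Indeed $F(-t)\asymp\overline F(t)$, and uniform convergence gives

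$$th_-(t)\asymp\int_t^{2t}h_-=\int_t^{2t}h+o(1)\asymp th(t).$$

Hence, for $0<a_i\le a$ and $x$ beyond a threshold independent of $i$,

$$|\overline F_i^{(j)}(x)|\le Ca_i^{-j}\,h(x/a_i)^j\,\overline F(x/a_i).$$

Now $h(x/a_i)\le2h(x)$ by uniform convergence, and $\overline F(x/a_i)\le(a_i/a)^{m+2}\,\overline F(x/a)$ by (2.1.2). This gives the bound when $a_i>0$. The $\overline F_i$ with $a_i=0$ vanish on a common half-line. ∎

The second lemma is the form of the single big jump principle that we need.

**Lemma 4.1.2.** *For every $p>0$ there are $b$ and $C$ such that, for $t\ge b$ and $r>0$,*

$$P\{S>t,\ T_i>r\text{ for all }i\}\le Cr^{-p}\,\overline F(t).$$

**Proof.** Fix $\theta\in(1+\rho,1)$. By Karamata's theorem, $0<xh(x)\le-\theta\log\overline F(x)$ on some half-line $[b,\infty)$. We take $b$ so large that on this half-line every $F_i$ is continuous and Lemma 4.1.1 gives $\overline F_i\le Ca_i\overline F$. Define

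$$\Lambda(x)=-\log\overline F(x)\quad(x\ge b),\qquad\Lambda(x)=\Lambda(b)\,x^+/b\quad(x<b).$$

Then $\Lambda$ is nonnegative and nondecreasing. Since $\Lambda'(x)\le\theta\Lambda(x)/x$ beyond $b$, the ratio $\Lambda(x)/x$ is nonincreasing on $(0,\infty)$. Consequently, if $x\ge b$ and $(y_j)$ is an absolutely summable sequence with all $y_j\le x$, then

$$\Lambda\Bigl(x+\sum_jy_j\Bigr)\le\Lambda(x)+\theta\,\frac{\Lambda(x)}x\sum_jy_j^+\le\Lambda(x)+\theta\sum_j\Lambda(y_j).\tag{4.1.1}$$

Set

$$W=\prod_je^{\theta\Lambda(Y_j)},\qquad W_i=\prod_{j\ne i}e^{\theta\Lambda(Y_j)}\le W.$$

Suppose that $S>t\ge b$. If no $Y_j$ exceeds $b$, then (4.1.1) with $x=b$ gives $\overline F(b)\le W\overline F(t)$. Otherwise, since $Y_j\to0$, there is a largest summand $Y_i>b$. Applying (4.1.1) to $x=Y_i$ and the other summands then gives $\overline F(Y_i)\le W_i\overline F(t)$.

For $z>0$, let $u$ be the smallest point of $[b,\infty)$ with $\overline F(u)\le z$. Then

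$$P\{Y_i>b,\ \overline F(Y_i)\le z\}\le\overline F_i(u)\le Ca_iz.$$

We use Markov's inequality in the first case. In the second we condition on $(W_i,T_i)$, which is independent of $Y_i$, and take $z=W_i\overline F(t)$. The probability in the lemma is thus at most

$$\frac{\overline F(t)}{\overline F(b)}\,E(W;\,T>r)+C\,\overline F(t)\sum_ia_i\,E(W_i;\,T_i>r)\le Cr^{-p}\,\overline F(t)\,E(WT^p).$$

It remains to check that $E(WT^p)$ is finite. Fix $\eta\in(\theta,1)$. Splitting the integral at $b$, we obtain

$$\begin{aligned}
Ee^{\eta\Lambda(Y_j)}-1&=\int_0^\infty\eta\Lambda'e^{\eta\Lambda}\,\overline F_j\,dx\\
&\le C\,E|Y_j|+Ca_j\int_b^\infty\Lambda'e^{-(1-\eta)\Lambda}\,dx\le C|c_j|.
\end{aligned}$$

By independence and monotone convergence, $EW^{\eta/\theta}\le\exp\bigl(C\sum_j|c_j|\bigr)<\infty$. Since $\eta/\theta>1$ and $T$ has moments of all orders, Hölder's inequality completes the proof. ∎

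**4.2. Proof of Theorem 2.3.1.** Put $r=1/h(t)$, which is $o(t)$, and take $t$ large. Since $S\le T_i+T_j$ for $i\ne j$, and $2r<t$, the events $\{S>t,\ T_i\le r\}$ are disjoint. Lemma 4.1.2 and the independence of $Y_i$ and $(S_i,T_i)$ give

$$\overline G(t)=\sum_iE\bigl(\overline F_i(t-S_i);\,T_i\le r\bigr)+O\bigl(r^{-m-1}\overline F(t)\bigr).\tag{4.2.1}$$

For $|x-t|\le r$, uniform convergence gives $h(x)\le2/r$, and hence $\overline F(x)\le e^2\,\overline F(t)$. For these $x$, Lemma 4.1.1 with $a=1$ yields

$$|\overline F_i^{(j)}(x)|\le Ca_i\,r^{-j}\,\overline F(t),\qquad0\le j\le m+1.$$

Since $|S_i|\le T_i$, it follows that

$$\Bigl|\,\overline F_i(t-S_i)\,\mathbb I\{T_i\le r\}-\sum_{0\le j\le m}\frac{(-S_i)^j}{j!}\,\overline F_i^{(j)}(t)\Bigr|\le Ca_i\Bigl(\frac{T_i}r\Bigr)^{m+1}\overline F(t).\tag{4.2.2}$$

Indeed, if $T_i\le r$ this is Taylor's formula. If $T_i>r$, the first term vanishes, and each of the others is bounded using $(T_i/r)^j\le(T_i/r)^{m+1}$.

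Take expectations in (4.2.2) and sum over $i$. The sum in (4.2.1) then differs from $\sum_i\mathsf L_{G_i,m}\overline F_i(t)$ by at most

$$C\Bigl(\sum_ia_i\Bigr)E(T^{m+1})\,h(t)^{m+1}\,\overline F(t).$$

This proves the theorem. ∎

**4.3. Proof of the corollaries.** The moments of the $S_i$ are bounded by those of $T$. So, for $a\in(0,1]$ and $j\le m$, Lemma 4.1.1 gives

$$\sum_{i:\,a_i\le a}\bigl|E(S_i^j)\,\overline F_i^{(j)}(t)\bigr|=O\bigl(h(t)^j\,\overline F(t/a)\bigr).\tag{4.3.1}$$

Since $a_i\to0$, the $a_i$'s which are less than a given positive number are all bounded by some smaller positive number. Finally, if $th(t)/\log t\to\lambda\in[0,\infty]$, then for $0<a<1$,

$$\frac1{\log t}\,\log\frac{\overline F(t/a)}{\overline F(t)}=-\frac1{\log t}\int_t^{t/a}h\ \longrightarrow\ \lambda\log a.\tag{4.3.2}$$

When $\lambda$ is finite, we also have $h(t)=t^{-1+o(1)}$ and $\rho=-1$.

*Corollary 2.3.2.* Choose $a\in(0,1)$ bounding all the $a_i$'s which are less than $1$. By (4.3.1) and (4.3.2) with $\lambda=\infty$, their total contribution is $O(t^{-m-1}\overline F(t))$. This is $O(h^{m+1}\overline F)$. ∎

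*Corollary 2.3.3.* Since $\rho=-1$, Theorem 2.3.1 applies with $m=0$. Its remainder is at most $t^{-1+o(1)}\overline F(t)$, which is $o(\overline F(t/a))$ by (4.3.2) with $\lambda=0$. Choose $a'\in(0,a)$ bounding all the $a_i$'s which are less than $a$. By (4.3.1) they contribute $O(\overline F(t/a'))$, which is $o(\overline F(t/a))$ by (2.1.2). ∎

*Corollary 2.3.4.* Apply Theorem 2.3.1 at order $k$, and fix $j\le k$. Choose a positive $a<e^{-(k-j)/\lambda}$ bounding all the $a_i$'s which are less than $e^{-(k-j)/\lambda}$. By (4.3.1) and (4.3.2), the terms involving $\overline F_i^{(j)}$ for these $i$ contribute at most

$$t^{\,k-j+\lambda\log a+o(1)}\,h(t)^k\,\overline F(t)=o\bigl(h(t)^k\,\overline F(t)\bigr).$$

The terms which remain are those with $a_i>0$ and $0\le j\le k+\lambda\log a_i$. They are exactly the terms in the statement. ∎

**References**

H. Albrecher, C. Hipp, D. Kortschak (2010). Higher-order expansions for compound distributions and ruin probabilities with subexponential claims, *Scand. Actuar. J.*, 2010(2), 105–135.

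S. Asmussen, K. Binswanger (1997). Simulation of ruin probabilities for subexponential claims, *ASTIN Bull.*, 27, 297–318.

S. Asmussen, D. Kortschak (2012). On error rates in rare event simulation with heavy tails, in *Proceedings of the 2012 Winter Simulation Conference*.

S. Asmussen, D.P. Kroese (2006). Improved algorithms for rare event simulation with heavy tails, *Adv. Appl. Probab.*, 38, 545–558.

A. Baltrūnas, D.J. Daley, C. Klüppelberg (2004). Tail behaviour of the busy period of a GI/GI/1 queue with subexponential service times, *Stoch. Proc. Appl.*, 111, 237–258.

Ph. Barbe, W.P. McCormick (2005). Asymptotic expansions for infinite weighted convolutions of light subexponential distributions, arXiv:math/0512141. Published as: Asymptotic expansions for infinite weighted convolutions of rapidly varying subexponential distributions, *Probab. Theory Relat. Fields*, 141 (2008), 155–180.

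Ph. Barbe, W.P. McCormick, C. Zhang (2007). Asymptotic expansions for distributions of compound sums of random variables with rapidly varying subexponential distribution, *J. Appl. Probab.*, 44, 670–684; preprint arXiv:math/0604378.

N.H. Bingham, C.M. Goldie, J.L. Teugels (1989). *Regular Variation*, Cambridge University Press.

R.A. Davis, S.I. Resnick (1988). Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution, *Stoch. Proc. Appl.*, 30, 41–68.

L. Hernández, J. Tejero, A. Suárez, S. Carrillo-Menéndez (2012). Percentiles of sums of heavy-tailed random variables: beyond the single-loss approximation, arXiv:1203.2564.

E.J.G. Pitman (1980). Subexponential distribution functions, *J. Austral. Math. Soc. (A)*, 29, 337–347.
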